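# Smooth even solutions of the dual Orlicz–Minkowski problem away from n−1 critical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the smooth even dual Orlicz–Minkowski problem whenever the ranges of the two growth indices span a rectangle avoiding $n-1$ explicit hyperbolas, under a scale-invariant gradient bound. In particular, the normalized even $L_p$ dual Minkowski problem with smooth positive data is solvable for every $(p,q)$ outside these curves. On the curves we find arcs of solvability and arcs of nonsolvability.

## 1. Introduction

Let $n\ge2$, let $B$ be the unit ball of $\mathbb R^n$, and let $S=\partial B$. Throughout, $\varphi$, $G$, $f$ are smooth positive functions on $(0,\infty)$, $\mathbb R^n\setminus\{0\}$, $S$ respectively, and $G,f$ are even. A *solution* is an origin-symmetric convex body whose support function $h$ is smooth and satisfies
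$$c\,\varphi(h)\,G(\nabla h+hx)\det(\nabla^2h+hI)=f\quad\text{on }S\tag{1}$$
for some constant $c>0$. The *power case* $\varphi(s)=s^{1-p}$, $G(y)=|y|^{q-n}$ is the $L_p$ dual Minkowski problem. There one can scale to $c=1$ if $p\ne q$.

### Known results

Chen, Liu, Lu and Xiang [1] proved that a solution exists if either

- $\int_0^1 1/\varphi<\infty$, $\int_1^\infty1/\varphi=\infty$ and $\int_BG<\infty$, or
- $\int_1^\infty1/\varphi<\infty$, $\int_BG=\infty$ and $\int_{\mathbb R^n\setminus B}G<\infty$.

For powers this means $pq>0$. Related Orlicz results appear in [2, 3, 4].

The power case outside the quadrant $p<0<q$ is treated in [5, 6]. Inside the quadrant, the best results I know are the following.

* **Subcritical range.** Chen, Chen and Li [7] obtained even solutions for $-q^*<p<0$. Here $q^*=\infty$ for $q\le1$, $q^*=\frac{(n-1)q}{q-1}$ for $1<q\le n$, and $q^*=\frac q{q-n+1}$ for $q\ge n$.
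* **Supercritical range.** Guang, Li and Wang solved the problem, without evenness, for $q=n$, $p<-n$ [8], and for $q>n-1$ and sufficiently negative $p$ [9]. Li and Yi [10] applied their method in an Orlicz setting.
* **Other symmetries and obstructions.** Other symmetry groups are treated in [11, 12]. Solvability fails for some positive $f$ at $(p,q)=(-n,n)$ [13]. It fails for some $f$ *with zeros* when $p\le-q\le-n$ [12].

### New results

For $1\le k\le n-1$ put
$$\Gamma_k=\Big\{(p,q):\ p<0<q,\ \ \frac kq+\frac{n-k}{|p|}=1\Big\},\qquad\Gamma=\bigcup_k\Gamma_k .$$
Any two of these curves meet only at $(-n,n)$. Define the indices
$$p(s)=1-\frac{s\varphi'(s)}{\varphi(s)},\qquad q(y)=n+\langle y,\nabla\log G(y)\rangle .$$
For a body $K$ with radial function $\rho_K$, let
$$V_G(K)=\int_S\int_1^{\rho_K(u)}G(su)s^{n-1}\,ds\,du .$$

**Theorem 1.** *Assume one of the following.*

* (a) $\int_0^1 ds/\varphi(s)<\infty$.
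* (b) $\int_{\mathbb R^n\setminus B}G<\infty$.
* (c) *$|y|\,|\nabla\log G(y)|$ is bounded, and all pairs $(p(s),q(y))$ lie in a compact rectangle $\mathcal R=[p_-,p_+]\times[q_-,q_+]$ disjoint from $\Gamma$.*

*Then for every $R>0$, equation (1) has a solution $K$ with $V_G(K)=V_G(RB)$.*

*In case (c), the ratio $\max h/\min h$ is bounded over all solutions. If (c) holds only for small $s,|y|$ (or only for large $s,|y|$), the existence statement holds for all small (respectively large) $R$.*

Parts (a) and (b) delete two of the three hypotheses in each alternative of [1], and are proved by direct maximization. The main contribution is (c), together with the next theorem.

**Theorem 2.** *In the power case, (1) has a solution for every $f$ if*

1. *$(p,q)\notin\Gamma$; or*
2. *$(p,q)\in\Gamma_k$ and $q<k+1$; or*
3. *$(p,q)\in\Gamma_1$, $q\le3$ and $(q-1)^2<n-1$.*

*On the other hand:*

4. *If $(p,q)\in\Gamma_k$, $q>k+2$ and $|p|>n-k+2$, there is a smooth, strictly positive, even $f$ for which (1) has no even solution.*

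Part 1 includes all the regions between the curves, which separate the subcritical range from the supercritical one when $n\ge3$. To my knowledge they were open. For example, when $1<q\le n-1$ the known range was $p>-q^*$, and now at most finitely many $p\in\mathbb R$ are excluded.

For $n\ge6$, part 4 applies on an arc of every $\Gamma_k$, so no curve can be omitted from (c). In those dimensions there is also a sharp threshold at the critical exponent $p=-q^*$: solvability for all $f$ holds when $1<q\le3$ and fails when $3<q<\frac{n+1}2$. I do not decide the remaining parts of $\Gamma$, nor treat non-even data.

### Method and credit

A symmetric body can degenerate in $n-1$ ways, one for each gap between consecutive axes of its John ellipsoid. Between the curves, the natural functional increases along some degenerations and decreases along the others. We determine each sign. If there were no solution, this would let us contract a noncontractible space of low-rank matrices.

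Using the topology of ellipsoids is an idea of [8], where the functional is large on all degenerate bodies. Our retraction argument is of Ważewski–Conley type. Andrews and Rajpal have combined a curvature flow with linear maps; see the account in [14]. The functional $\mathcal D$ below comes from Oliker [15]. Identity (4) is of the type found in [12, 13]. The ratio $\min(1,k/q)$ in Lemma 5 is familiar from subspace concentration [16].

## 2. The variational setting

Let $\mathcal K$ be the set of origin-symmetric convex bodies, with the metric
$$d(K,L)=\|\log h_K-\log h_L\|_\infty=\|\log\rho_K-\log\rho_L\|_\infty .$$
Closed bounded sets are compact, by Blaschke's theorem. The polar body satisfies $\rho_{K^\circ}=1/h_K$.

A *weight* is a smooth positive even function on $\mathbb R^n\setminus\{0\}$. Besides $G$ we use the weight
$$F(z)=\frac{f(z/|z|)}{|z|^{n+1}\varphi(1/|z|)} .$$
It satisfies
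$$n+\langle z,\nabla\log F\rangle=-p(1/|z|),\qquad\int_{|z|>1}F=\int_Sf\int_0^1\frac{ds}{\varphi(s)}.\tag{2}$$

Fix $R>0$ and set
$$X=\{K\in\mathcal K:V_G(K)=V_G(RB)\},\qquad\mathcal E(K)=V_F(K^\circ).$$
Since $V_G$ is continuous and strictly increasing under inclusion, each $K$ has a unique dilate $[K]\in X$, and $d([K],[L])\le2d(K,L)$. The boundary of every $K\in X$ meets the sphere $RS$.

For almost every $y\in\partial K$, let $\nu$ be the outer unit normal and put $y^*=\nu/\langle y,\nu\rangle\in\partial K^\circ$. On $\partial K$ define
$$d\omega_{G,K}=G(y)\langle y,\nu\rangle\,d\mathcal H^{n-1},$$
with total mass $|\omega_{G,K}|$. Its radial projection to $S$ is $G(\rho_Ku)\rho_K^n\,du$. Let $\mu_{G,K}$ be this projection normalized to mass one. In particular, $\mu_{F,K^\circ}$ is proportional to $fh_K/\varphi(h_K)\,dx$.

For a matrix $Z$ put
$$\sigma_G(K;Z)=\frac1{|\omega_{G,K}|}\int_{\partial K}\langle Zy,y^*\rangle\,d\omega_{G,K}.$$
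This is linear in $Z$, and $\sigma_G(K;I)=1$. The function $g\mapsto V_G(gK)$ is smooth on $GL(n)$, and
$$\tfrac d{ds}\big|_{s=0}V_G(e^{sZ}K)=|\omega_{G,K}|\,\sigma_G(K;Z).\tag{3}$$
Indeed, locally $V_G(gK)=\text{const}+|\det g|\int_K\tilde G(gy)\,dy$, where $\tilde G$ is $G$ smoothed near $0$. The divergence theorem then gives (3).

Finally, let
$$\mathcal D(K,L)=\int\log\frac{\rho_L}{\rho_K}\,d\mu_{G,K}+\int\log\frac{\rho_{L^\circ}}{\rho_{K^\circ}}\,d\mu_{F,K^\circ}.$$
This is jointly continuous and invariant under dilations of $L$.

For a positive even $g\in C(S)$, let $\mathsf W(g)=\{y:\langle y,x\rangle\le g(x)\ \forall x\in S\}$ be its Wulff shape. It depends continuously on $g$, and
$$h_{\mathsf W(g)}\le g,\qquad\rho_{\mathsf W(g)}(u)=\min_{\langle u,x\rangle>0}\frac{g(x)}{\langle u,x\rangle}.$$

**Lemma 3.** *A body $K\in\mathcal K$ is a solution if and only if $\mathcal D(K,L)\le0$ for all $L\in\mathcal K$. Every solution satisfies*
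$$\sigma_G(K;Z)=\sigma_F(K^\circ;Z^T)\quad\text{for all }Z.\tag{4}$$

*Proof.* Let $\mathbf n(u)$ be the normal at $\rho_K(u)u$, which is unique for almost every $u$.

Suppose $\mathcal D(K,\cdot)\le0$. For even $\xi\in C(S)$ take $L_t=\mathsf W(h_Ke^{t\xi})$. When $\mathbf n(u)$ is unique, it is the unique minimizer in the formula for $\rho_{L_0}(u)$. Hence $t^{-1}\log(\rho_{L_t}/\rho_K)\to\xi\circ\mathbf n$ almost everywhere, and these quotients are bounded by $\|\xi\|_\infty$. Also $\rho_{L_t^\circ}/\rho_{K^\circ}\ge e^{-t\xi}$. Letting $t\downarrow0$ gives
$$\int\xi\circ\mathbf n\,d\mu_{G,K}\le\int\xi\,d\mu_{F,K^\circ}.$$
Replacing $\xi$ by $-\xi$ and using evenness, we obtain
$$\mathbf n_\#\mu_{G,K}=\mu_{F,K^\circ}.\tag{5}$$
This is the weak form of (1).

By (5), the surface area measure of $K$ lies between two positive multiples of $dx$. So for $e\in S$, the convex function $v(\zeta)=h_K(e+\zeta)$ on $e^\perp$ has Monge–Ampère density locally between positive constants. For such functions Caffarelli [17] proved:

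- the contact set with a supporting affine function is a point or has no extreme point in the domain;
- if $v$ is strictly convex, it is locally $C^{1,\gamma}$;
- if moreover the density is Hölder continuous, then $v$ is locally $C^{2,\gamma}$.

Our contact sets are sections of normal cones of $K$. They contain no line, so they have extreme points. Thus $v$ is strictly convex and $h_K\in C^{1,\gamma}$. Now (5) shows that the density is Hölder continuous, so $h_K\in C^{2,\gamma}$. Schauder theory gives smoothness.

Conversely, a solution satisfies (5) by a change of variables. For every $L$,
$$\frac{\rho_L(u)}{h_L(\mathbf n(u))}\le\frac1{\langle u,\mathbf n(u)\rangle}=\frac{\rho_K(u)}{h_K(\mathbf n(u))}.$$
Integrating the logarithm gives $\mathcal D(K,L)\le0$.

Finally, (5) says that $y\mapsto y^*$ carries the normalized $\omega_{G,K}$ to the normalized $\omega_{F,K^\circ}$. Since $y^{**}=y$, (4) follows. ∎

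**Lemma 4.** *If a compact set $\mathcal C\subset X$ contains no solution, there is a continuous $H:\mathcal C\times[0,1]\to X$ with $H(K,0)=K$ and $\mathcal E(H(K,t))>\mathcal E(K)$ for $t>0$.*

*Proof.* If $L=\mathsf W(\prod h_{L_i}^{w_i})$ with $w_i\ge0$ and $\sum w_i=1$, the formulas for Wulff shapes give
$$\rho_L\ge\prod\rho_{L_i}^{w_i},\qquad\rho_{L^\circ}\ge\prod\rho_{L_i^\circ}^{w_i}.\tag{6}$$
By Lemma 3 and compactness, there are finitely many $L_i$ with $\max_i\mathcal D(K,L_i)>0$ on $\mathcal C$. Take $w_i$ proportional to $\mathcal D(K,L_i)_+$. By (6), this gives a continuous $L=L(K)$ with $\mathcal D(K,L)>0$. Dilate $L$ so that the two integrals in $\mathcal D$ are equal. Both then have a positive lower bound on $\mathcal C$.

Put $K_t=\mathsf W(h_K^{1-t}h_L^t)$. By (6) and Taylor's formula, there are $\delta,C>0$ such that on $\mathcal C$
$$V_G(K_t)\ge V_G(K)+\delta t-Ct^2,\qquad V_F(K_t^\circ)\ge V_F(K^\circ)+\delta t-Ct^2 .$$
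Choose $0<t_0<\min(1,\delta/C)$. For $0<t\le t_0$ we get $[K_t]\subset K_t$, and hence $\mathcal E([K_t])\ge\mathcal E(K_t)>\mathcal E(K)$. Set $H(K,t)=[K_{t_0t}]$. ∎

**Proof of Theorem 1(a), (b).** By Lemma 4, a maximizer of $\mathcal E$ on $X$ is a solution. It therefore suffices to prove compactness of
$$\mathcal A=\{K\in\mathcal K:V_G(K)\ge V_G(RB),\ V_F(K^\circ)\ge V_F(R^{-1}B)\}.$$

Let $w$ be a weight and let $K_j\in\mathcal K$ have inradii tending to $0$. Along a subsequence, $\rho_{K_j}\to0$ off a great subsphere. If $w$ is integrable at infinity, or if the $K_j$ lie in a fixed ball, Fatou's lemma gives along that subsequence
$$\limsup V_w(K_j)\le-\int_Bw<V_w(R'B)\quad\text{for every }R'>0.$$

In case (b), apply this with $w=G$. All $K\in\mathcal A$ then contain a fixed ball, so their polars lie in a fixed ball. Applying it again with $w=F$, the polars also contain a fixed ball. Thus $\mathcal A$ is compact.

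In case (a), $F$ is integrable at infinity by (2), and we exchange the roles of $(K,G)$ and $(K^\circ,F)$. ∎

## 3. Thin bodies

Put $\theta_k(q)=k/\max(q,k)$ for $q\in\mathbb R$.

**Lemma 5.** *Let $G$ be a weight with $q_-\le q(y)\le q_+$ and $|y||\nabla\log G|\le C_0$. Let $P$ be an orthogonal projection of rank $k\in\{1,\dots,n-1\}$, and let $Q=I-P$. Suppose that $K\in\mathcal K$ satisfies*
$$\max_{y\in K}|Py|\cdot\max_{z\in K^\circ}|Qz|\le\varepsilon^2 .$$
*Then, with errors that tend to $0$ as $\varepsilon\to0$ and otherwise depend only on $n,q_\pm,C_0$:*

* (i) $\sigma_G(K;P)\ge\theta_k(q_+)-o(1)$.
* (ii) *If $q_->k$, then $\sigma_G(K;P)\le k/q_-+o(1)$.*

*Proof.* The statement is invariant under rescaling $K$ and the argument of $G$ together. So we may assume that both maxima are at most $\varepsilon$. Write $\omega=\omega_{G,K}$ and $\Phi=\int\langle Py,y^*\rangle\,d\omega$, so that $\sigma_G(K;P)=\Phi/|\omega|$.

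(i) Let $\chi$ be a Lipschitz nondecreasing function of $|y|$ that equals $0$ for $|y|\le\frac12$ and $1$ for $|y|\ge\varepsilon^{-1/2}$. Where $\chi<1$ on $\partial K$,
$$\langle Py,y^*\rangle=1-\langle y,Qy^*\rangle\ge1-\sqrt\varepsilon .$$
Inside $K$ we have $\operatorname{div}(\chi GPy)\ge(k-2C_0\varepsilon)\chi G$, because $\langle Py,\nabla\chi\rangle\ge0$. The divergence theorem gives
$$\Phi\ge(1-\sqrt\varepsilon)\int(1-\chi)\,d\omega+(k-2C_0\varepsilon)\int_K\chi G.\tag{7}$$
Choosing $\chi=1$ outside $B$ shows that $\Phi\geq0$ and $\int_{K\setminus B}G\le2\Phi$ for small $\varepsilon$.

Now choose $\chi=\min(1,\ell^{-1}\log_+|y|)$ with $\ell=\log\varepsilon^{-1/2}$, and put $\bar q=\max(q_+,k)$. Then
$$\operatorname{div}(\chi Gy)\le\bar q\chi G+\ell^{-1}G\,\mathbf 1_{\{|y|>1\}}.$$
Together with (7), this yields
$$|\omega|\le\int(1-\chi)\,d\omega+\bar q\int_K\chi G+\frac{2\Phi}\ell\le\Big(\frac{\bar q}k+o(1)\Big)\Phi .$$

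(ii) Near $0$ we have $G=O(|y|^{q_--n})$, so the divergence theorem applies on all of $K$. It gives
$$|\omega|\ge q_-\int_KG,\qquad\Phi\le(k+C_0\varepsilon)\int_KG+C_0\int_{K\cap B}G .$$
It remains to show that $\int_{K\cap B}G=o(1)\int_KG$.

For $y\in B$ and $z\in K^\circ$ we have $\langle Qy/\varepsilon,z\rangle\le1$, so $Qy/\varepsilon\in K$. Hence $Ay=\frac12(y+Qy/\varepsilon)$ maps $K\cap B$ into $K$. Moreover
$$\det A\ge2^{-n}\varepsilon^{k-n},\qquad|y|/2\le|Ay|\le|y|/\varepsilon .$$
On each sphere about $0$, $\log G$ oscillates by at most $\pi C_0$. Along rays, $|y|^{n-q_-}G$ is nondecreasing. Therefore $G(Ay)\ge c\,\varepsilon^{(n-q_-)_+}G(y)$, and
$$\int_KG\ge c\,\varepsilon^{\,k-\min(q_-,n)}\int_{K\cap B}G .$$
The exponent is negative, which proves (ii). ∎

Let $\mathcal S$ be the space of traceless symmetric matrices. For $M\in\mathcal S$ with eigenvalues $\lambda_1\le\dots\le\lambda_n$, define the *gaps* $t_k(M)=\lambda_{k+1}-\lambda_k$.

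The John ellipsoid $E_K$ of $K\in\mathcal K$ is continuous in $K$, is linearly equivariant, and satisfies $E_K\subset K\subset\sqrt nE_K$. It is a dilate of $e^{\tau(K)}B$ for a unique $\tau(K)\in\mathcal S$. Write $t_k(K)=t_k(\tau(K))$.

When $t_k(K)>0$, let $P_k=P_k(K)$ be the spectral projection of $\tau(K)$ for $\lambda_1,\dots,\lambda_k$, and let $Q_k=I-P_k$. Both $(K,P_k)$ and $(K^\circ,Q_k)$ satisfy the thinness hypothesis of Lemma 5, with $\varepsilon^2=\sqrt n\,e^{-t_k(K)}$.

The continuous function
$$c_k(p,q)=1-\theta_k(q)-\theta_{n-k}(-p)$$
vanishes exactly on $\Gamma_k$. It is positive exactly when $p<0<q$ and $\frac kq+\frac{n-k}{|p|}<1$.

**Proposition 6.** *Suppose that $|y||\nabla\log G|\le C_0$, $|\nabla\log f|\le C_0$, and the index pairs lie in a compact rectangle $\mathcal R$ disjoint from $\Gamma_k$. Let $s_k=\pm1$ be the sign of $c_k$ on $\mathcal R$. There is $T=T(n,\mathcal R,C_0)>0$ such that:*

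* (i) *Every solution has $t_k<T$.*
* (ii) *If $t_k(K)\ge T$, then $s\mapsto s_k\,\mathcal E([e^{-sP_k}K])$ is increasing on $s\ge T-t_k(K)$.*

*Proof.* Let
$$\Xi(K)=\sigma_F(K^\circ;P_k)-\sigma_G(K;P_k)=1-\sigma_G(K;P_k)-\sigma_F(K^\circ;Q_k).$$
By (2), Lemma 5 applies to $F$ with index interval $[-p_+,-p_-]$. Let $t_k(K)\to\infty$.

- If $s_k=-1$, Lemma 5(i) gives $\Xi\le c_k(p_-,q_+)+o(1)$.
- If $s_k=1$, then $q_->k$ and $-p_+>n-k$, and Lemma 5(ii) gives $\Xi\ge c_k(p_+,q_-)-o(1)$.

Hence $s_k\Xi(K)>0$ whenever $t_k(K)\ge T$, for a suitable $T$. Solutions have $\Xi=0$ by (4). This proves (i).

For (ii), write $K_s=[e^{-sP_k}K]=e^{b(s)}e^{-sP_k}K$. The function $b$ is smooth by the implicit function theorem. The body $K_s$ has the same projection $P_k$, and its $k$-th gap is $t_k(K)+s$. By (3), $b'=\sigma_G(K_s;P_k)$. Since $K_s^\circ=e^{-b(s)}e^{sP_k}K^\circ$, (3) also gives
$$\tfrac d{ds}\mathcal E(K_s)=|\omega_{F,K_s^\circ}|\,\Xi(K_s).\qquad∎$$

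## 4. Proof of Theorem 1(c)

Choose one $T$ that works in Proposition 6 for all $k$. Part (i) of that proposition bounds $\max h/\min h$ for all solutions.

Let $J=\{k:s_k=1\}$. Since $\frac kq+\frac{n-k}{|p|}$ is affine in $k$, the set $J$ is empty, or is $\{1,\dots,j\}$ or $\{n-j,\dots,n-1\}$ for some $1\le j\le n-1$. Put $m=\max_{k\in J}t_k$, with $m=0$ if $J=\emptyset$. We regard $m$ as a function on both $\mathcal S$ and $X$.

Suppose that $X$ contains no solution.

**Step 1: two deformations.** The sets $\mathcal N_a=\{K\in X:\max_kt_k(K)\le T+a\}$ are compact, because $\partial K$ meets $RS$. Take $H$ from Lemma 4 for $\mathcal N_3$. Define
$$D(K)=H\big(K,\ \delta\min\{1,\,T+3-\max\nolimits_kt_k(K)\}\big)\quad\text{on }\mathcal N_3,$$
and $D(K)=K$ elsewhere. Then $D:X\to X$ is continuous, and $\mathcal E\circ D\ge\mathcal E$ with strict inequality on $\mathcal N_2$. Fix $\delta\in(0,1)$ so small that $\|\tau(DK)-\tau(K)\|_{\rm op}\le\frac12$ for all $K$. By Weyl's inequality, every gap changes by at most $1$ along the segment from $\tau(K)$ to $\tau(DK)$.

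Next define
$$\Sigma(K)=\Big[\exp\Big(-\sum_ks_k\,(t_k(K)-T)_+P_k(K)\Big)K\Big].$$
This is continuous, since $P_k$ is continuous where $t_k>0$ and its coefficient vanishes where $t_k\le T$. The factors of the exponential commute. The $k$-th factor replaces $t_k$ by $t_k+s_k(t_k-T)_+$, and preserves the other gaps and all the projections. Applying Proposition 6(ii) one factor at a time gives $\mathcal E\circ\Sigma\ge\mathcal E$.

The continuous map $\Psi=\Sigma\circ D$ therefore has these properties:

* **(A)** $\mathcal E\circ\Psi\ge\mathcal E+\eta$ on $\mathcal N_2$, for some $\eta>0$.
* **(B)** $t_k(\Psi K)\le T$ for all $K\in X$ and $k\notin J$.
* **(C)** If $m(K)\ge T+2$, then $m(\Psi K)\ge T+2$. Moreover, the broken line from $\tau(K)$ through $\tau(DK)$ to $\tau(\Psi K)$ lies in $Y=\{M\in\mathcal S:m(M)>0\}$.

For (C), note that $m\ge T+1$ on the first segment. On the second, the gaps with $k\in J$ do not decrease, and their excess over $T$ is doubled.

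**Step 2: uniform escape.** Choose an integer $l$ with $(l-1)\eta>\operatorname{osc}_{\mathcal N_2}\mathcal E$. We claim that
$$m(\Psi^lK)\ge T+2\quad\text{for all }K\in X.\tag{8}$$
If this failed for some $K$, then (C) and (B) would put $\Psi K,\dots,\Psi^lK$ in $\mathcal N_2$. That contradicts (A).

If $J=\emptyset$, (8) is already a contradiction.

**Step 3: a contraction.** Suppose $J=\{1,\dots,j\}$. The other case reduces to this one on replacing $\tau$ by $-\tau$, and $e^M$ by $e^{-M}$ below, since $t_k(-M)=t_{n-k}(M)$.

Let $\Delta$ be the space of positive semidefinite $n\times n$ matrices of trace $1$ and rank at most $j$. On $Y$ we have $\lambda_{j+1}>\lambda_1$. So the formula
$$\pi(M)=\frac{(\lambda_{j+1}(M)I-M)_+}{\operatorname{tr}(\lambda_{j+1}(M)I-M)_+}$$
defines a continuous map $\pi:Y\to\Delta$.

Define $\iota:\mathcal S\to X$ by $\iota(M)=[e^MB]$, so that $\tau\iota=\mathrm{id}$. Define $\kappa:\Delta\to\mathcal S$ by
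$$\kappa(W)=n^2(T+2)\,(I/n-W).$$
The largest eigenvalue of $W$ is at least $1/n$, and its $(j+1)$-st largest is $0$. Hence $m\circ\kappa\ge T+2$ and $\pi\kappa=\mathrm{id}$.

By (C), the maps $g_i=\pi\tau\Psi^i\iota\kappa:\Delta\to\Delta$ are defined, and $g_i$ is homotopic to $g_{i+1}$. We have $g_0=\mathrm{id}$. By (8), $\pi\tau\Psi^l\iota$ is defined on the whole vector space $\mathcal S$, so $g_l$ is null-homotopic. Thus $\Delta$ is contractible.

**Step 4: $\Delta$ is not contractible.** The matrices of rank exactly $i$ in $\Delta$ form a manifold without boundary of dimension
$$d_i=in-\tfrac12i(i-1)-1 .$$
Put $d=d_j\ge1$. The top stratum is open in $\Delta$. The lower strata have dimension at most $d-2$, because $d_j-d_{j-1}=n-j+1\ge2$.

Triangulate the compact semialgebraic set $\Delta$ so that the union of the lower strata is a subcomplex. Every open $(d-1)$-simplex lies in the top stratum, so it is a face of exactly two $d$-simplices. The sum of all $d$-simplices is therefore a nonzero top-dimensional cycle mod $2$. Hence $H_d(\Delta;\mathbb Z/2)\ne0$, contradicting Step 3. So $X$ contains a solution.

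**The local statement.** Suppose (c) holds for $s,|y|\le e^{t_0}$. Choose a smooth $\psi:\mathbb R\to(-\infty,t_0]$ with $0\le\psi'\le1$ and $\psi(t)=t$ for $t\le t_0-1$. For $u\in S$ set
$$\tilde G(e^tu)=G(e^{\psi(t)}u)\,e^{(q_--n)(t-\psi(t))},\qquad\tilde\varphi(e^t)=\varphi(e^{\psi(t)})\,e^{(1-p_-)(t-\psi(t))}.$$
The new indices are convex combinations of the old ones with $q_-$ and $p_-$. So the new data satisfy (c) globally.

Their solutions with $V_{\tilde G}(K)=V_{\tilde G}(RB)$ lie in $CRB$, with $C$ independent of $R$. For small $R$ they solve the original problem, with the original normalization. The argument for large $R$ is the same. ∎

## 5. Proof of Theorem 2

Part 1 is Theorem 1(c) with $\mathcal R$ a single point.

Now let $(p,q)\in\Gamma_k$, and put
$$r=-p,\qquad\alpha=q-k,\qquad\beta=r-(n-k).$$
Then $\alpha,\beta>0$ and $\alpha\beta=k(n-k)$. Write $\hat y=y/|y|$. The weights are $G=|y|^{q-n}$ and $F=f(\hat z)|z|^{r-n}$.

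Let $\mathbb E$ denote the average over $K$ with respect to $G\,dy$, and $\mathbb E^\circ$ the average over $K^\circ$ with respect to $F\,dz$. The divergence theorem gives
$$\sigma_G(K;Z)=\frac{\operatorname{tr}Z+(q-n)\mathbb E\langle Z\hat y,\hat y\rangle}q,\qquad\sigma_F(K^\circ;Z)=\frac{\operatorname{tr}Z+\mathbb E^\circ\langle Zz,\nabla\log F\rangle}r.\tag{9}$$
These formulas hold for all $q,r>0$.

### Parts 2 and 3

In both cases $q<n$, so $(p,q)$ lies on no other curve. Take $r_i\downarrow r$ with $(-r_i,q)\notin\Gamma$. Part 1 gives solutions $K_i$ for these exponents. Dilate them so that the longest John semiaxis is $1$. By Proposition 6(i), all gaps other than $t_k$ are bounded.

If $t_k(K_i)$ is bounded along a subsequence, a further subsequence converges in $\mathcal K$. The inequalities $\mathcal D\le0$ pass to the limit, which is a solution by Lemma 3.

Suppose instead that $\varepsilon=e^{-t_k(K_i)}\to0$. Drop the index on $K_i$ and on its weight $F$, and write $P=P_k$, $Q=Q_k$. Implied constants below are independent of $i$.

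Let $P'$ be any orthogonal projection of rank $k$, and let $Q'=I-P'$. By (4), $\sigma_G(K;P')+\sigma_F(K^\circ;Q')=1$. Since $\frac kq+\frac{n-k}{r_i}<1$ and $q<n$, formula (9) yields
$$\mathbb E|P'\hat y|^2\lesssim\mathbb E^\circ\langle Q'z,\nabla\log F\rangle.\tag{10}$$

The body $K$ lies between fixed dilates of the cylinder $\{|Py|\le\varepsilon,\ |Qy|\le1\}$. Likewise $\varepsilon K^\circ$ lies between fixed dilates of $\{|Qz|\le\varepsilon,\ |Pz|\le1\}$. For $y=(y',y'')\in\mathbb R^a\times\mathbb R^{n-a}$ and $s>a$,
$$\int_{|y'|\le\varepsilon,\ |y''|\le1}|y|^{s-n}\,dy\asymp\varepsilon^a,$$
locally uniformly in $s$. The upper bound follows from $|y|^{s-n}\le C+|y''|^{s-n}$, and the lower bound from the region $|y''|\ge\frac12$. Consequently
$$\mathbb E|P'\hat y|^2\gtrsim\varepsilon^\alpha,\qquad\mathbb E^\circ|Q\hat z|^t\lesssim\varepsilon^t\quad(0<t<\beta).\tag{11}$$
For the first estimate, integrate over a ball of radius comparable to $\varepsilon$. For the second, use $|Q\hat z|\le\varepsilon/|z|$ on the second cylinder and take $s=r_i-t$.

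*Part 2.* Here $\alpha<1<\beta$. Take $P'=P$. The right side of (10) is $\lesssim\mathbb E^\circ|Q\hat z|\lesssim\varepsilon$. Thus $\varepsilon^\alpha\lesssim\varepsilon$, a contradiction.

*Part 3.* Here $k=1$, $\alpha\le2$ and $\alpha<\beta$. Let $v$ be a unit top eigenvector of $\mathbb E^\circ(\hat z\otimes\hat z)$, and take $P'=v\otimes v$. The field $\nabla\log F$ is odd and uniformly Lipschitz on $S$, so
$$|\nabla\log F(\hat z)-\langle\hat z,v\rangle\nabla\log F(v)|\lesssim|Q'\hat z| .$$
Since $v$ is an eigenvector, $\mathbb E^\circ[\langle\hat z,v\rangle Q'\hat z]=0$. The integrand on the right of (10) is homogeneous of degree zero. Hence
$$\mathbb E^\circ\langle Q'z,\nabla\log F\rangle\lesssim\mathbb E^\circ|Q'\hat z|^2\le\mathbb E^\circ|Q\hat z|^2\lesssim\varepsilon^t\qquad(0<t\le2,\ t<\beta).$$
The middle inequality holds because $v$ is a top eigenvector.

If $\alpha<2$, choosing $t>\alpha$ contradicts (10) and (11).

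If $\alpha=2$, take $t=2$, and use coordinates in which $P=e_1\otimes e_1$. Over the first cylinder, the matrix $\int y\otimes y\,|y|^{1-n}dy$ is diagonal. Its first entry is $\gtrsim\varepsilon^3\log(1/\varepsilon)$, from the region $|Qy|\ge\varepsilon$. Its other diagonal entries are $\gtrsim\varepsilon$. So $\mathbb E|P'\hat y|^2\gtrsim\varepsilon^2\log(1/\varepsilon)$, again contradicting (10). ∎

### Part 4

If $q=n$, then $r=n$, and we have the known obstruction. For $f=1+x_1^2$, formulas (4) and (9) with $Z=e_1\otimes e_1$ give $\mathbb E^\circ[z_1\partial_1\log F]=0$. But this integrand is positive almost everywhere.

Now let $q\ne n$, so that $\vartheta=\frac1q-\frac1r\ne0$. Take
$$f(x)=|Ax|^{r-n},\qquad A=\operatorname{diag}(N,1,\dots,1),\quad N>1 .$$
Then $F(z)=|Az|^{r-n}$. Suppose $K$ is a solution, and put $L=AK^\circ$. We show that $N$ is bounded. All constants below depend only on $n,p,q$.

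**Step 1: a matrix identity.** Define the positive definite matrices
$$U=(n-k)\frac{\int_K\hat y\otimes\hat y\,|y|^{q-n}}{\int_K|y|^{q-n}},\qquad W=k\,\frac{\int_L\hat y\otimes\hat y\,|y|^{r-n}}{\int_L|y|^{r-n}} .$$
Their traces are $n-k$ and $k$. On $\Gamma_k$ we have $\frac{n-q}q=(n-k)\vartheta$ and $\frac{r-n}r=k\vartheta$. After the substitution $y=Az$, formulas (4) and (9) give
$$I/q-\vartheta U=I/r+\vartheta AWA^{-1},$$
that is, $U+AWA^{-1}=I$. In particular $AWA^{-1}$ is symmetric. So $W$ commutes with $A^2$, and hence with $A$. Therefore
$$U+W=I .$$
Choose an orthonormal basis $e_1,\dots,e_n$, keeping $e_1$, in which $A,U,W$ are diagonal. The diagonal entries of $U$ and $W$ are $u_i$ and $1-u_i$, with $0<u_i<1$.

**Step 2: the gaps $t_j(K)$ with $j>k$ are bounded.** Suppose $t_j(K)>0$. By (9), $\sigma_G(K;P_j)=\operatorname{tr}(P_jM)$, where
$$M=I/q-\vartheta U=W/q+U/r,\qquad\operatorname{tr}M=1 .$$

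- If $j\ge q$, we use $\sigma_G(K;P_j)=1-\operatorname{tr}(Q_jM)\le1-\min(1/q,1/r)$. Lemma 5(i) then bounds $t_j$.
- If $k<j<q$, we use $\operatorname{tr}(P_jU)=j-\operatorname{tr}(P_jW)\ge j-k\ge1$. Thus $|\sigma_G(K;P_j)-j/q|\ge|\vartheta|$, and the two parts of Lemma 5 bound $t_j$.

The same argument applies to $L$ with the weight $|y|^{r-n}$, on exchanging $(q,k,U)$ with $(r,n-k,W)$. It bounds $t_j(L)$ for $j>n-k$.

**Step 3: $U$ and $W$ determine the shapes.** Write $E_K=aEB$, with $a>0$ and $E$ positive definite of norm $1$. By Step 2 there is an orthogonal projection $Q$ of rank $n-k$ with $|Q\xi|\lesssim|E\xi|\le|\xi|$.

Substitute $y=aE\xi$ in the definition of $U$. The domain becomes a body $K'$ with $B\subset K'\subset\sqrt nB$, and
$$\langle Uv,v\rangle=(n-k)\frac{\int_{K'}\langle\xi,Ev\rangle^2|E\xi|^{q-2-n}\,d\xi}{\int_{K'}|E\xi|^{q-n}\,d\xi}\asymp|Ev|^2 .$$
The upper bounds on both integrals hold because $q-2>k$, and $|Q\xi|^{s-n}$ is locally integrable for $s>k$. The lower bounds come from $B\cap\{|Q\xi|\ge\frac12\}$.

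Thus $h_K(v)\asymp a|U^{1/2}v|$. Since $r-2>n-k$, we likewise have $h_L(v)\asymp b|W^{1/2}v|$ for some $b>0$. On the other hand,
$$h_L(v)=h_{K^\circ}(Av)\asymp a^{-1}|U^{-1/2}Av| .$$
Taking $v=e_i$ gives $u_i(1-u_i)\asymp(ab)^{-2}A_{ii}^2$. Hence
$$u_i(1-u_i)\le CN^{-2}u_1(1-u_1)\qquad(i\ge2).$$

**Step 4: integrality.** The sum $\sum u_i=n-k$ is an integer. Therefore
$$u_1(1-u_1)\le\operatorname{dist}(u_1,\mathbb Z)\le\sum_{i\ge2}\operatorname{dist}(u_i,\mathbb Z)\le2\sum_{i\ge2}u_i(1-u_i)\le\frac{2nC}{N^2}\,u_1(1-u_1).$$
This is impossible for large $N$. ∎
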